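\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}

\title{There and Back Again:\\ Almost Linear Cover Decomposition for Octants,\\
and the Exact Bound for Bottomless Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a cover decomposition problem, every point of a set is covered by at least
$m$ members of a finite family, and the family has to be split into $k$ covers.
For translates of an octant in $\R^3$ it is a well-known open question whether
$m=O(k)$ suffices. Octants include homothets of a triangle and bottomless
rectangles as special cases. The best previous bound that we know of is
$m=O(k^{5.09})$, even for bottomless rectangles.

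We prove that $m=O(k\log^{4.46}k)$ suffices for octants, so the correct
exponent of $k$ is $1$. For bottomless rectangles we settle the question:
$m=2k-1$ suffices, which matches the known lower bound. All decompositions can
be computed in polynomial time. Our approach loosely parallels the ideas of thinness and
of paying for forgotten choices, which Anagnostopoulos, Grandoni, Leonardi and
Wiese used for unsplittable flow on a path. A forward sweep serves every octant
in which it does not find a large \emph{thin} subset. A backward sweep then
serves the others by recoloring these subsets.
\end{abstract}

\section{Introduction}

The \emph{octant} with apex $a\in\R^3$ is the set $O(a):=\{p\in\R^3: p\le a\}$,
where points are compared coordinatewise. Let $m(k)$ be the least integer $m$
with the following property: every finite $P\subset\R^3$ can be colored with $k$
colors so that each octant containing at least $m$ points of $P$ contains all
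$k$ colors. Clearly $m(k)\ge k$.

The problem is self-dual. The same number $m(k)$ is the least $m$ such that
every finite family of octants that covers a set $m$ times can be split into $k$
covers of that set (see the appendix). If the members of the family are the
ranges of sensors, then $k$ disjoint covers allow the sensors to work in $k$
shifts.

Octants matter because several planar problems embed into them. One is
coloring points with respect to the homothets of a triangle, and another is
decomposing covers by such homothets. The same two problems for
\emph{bottomless rectangles}, which are the sets $[a,b]\times(-\infty,h]$, are
special cases too. We write $m_\sqcap(k)$ for the least $m$ such that every
$m$-fold cover of a planar set by finitely many bottomless rectangles splits
into $k$ covers.

It is known that $m(k)=O(k^{5.09})$~\cite{CKMU14,KP15}, and no superlinear lower
bound is known. The upper bound comes from applying a $2$-coloring theorem
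recursively. Each of the $\log_2 k$ levels of the recursion loses a large
constant factor, and these losses make up the exponent. For bottomless
rectangles a linear bound has been conjectured, but the known estimates were
\[
2k-1\le m_\sqcap(k)=O(k^{5.09}),
\]
see Cardinal et al.~\cite{CKMPUV23}.

\subsection{Related Work}

The study of cover decomposition goes back to Pach~\cite{Pach86}. Linear bounds
are known for translates of a convex polygon, by Gibson and
Varadarajan~\cite{GV11}, and for halfplanes, by Smorodinsky and
Yuditsky~\cite{SY12}. In contrast, no finite multiplicity guarantees even two
covers for unit disks~\cite{PP16}, or for homothets of a convex polygon with at
least four sides~\cite{Kov15}.

Keszegh and P\'alv\"olgyi~\cite{KP12} proved $m(2)\le12$. They treat one
coordinate as time, and we do the same. They later gave a doubly exponential
bound on $m(k)$~\cite{KP14}. Cardinal, Knauer, Micek and Ueckerdt obtained the
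first polynomial bounds, first for triangles~\cite{CKMU13} and then for
octants~\cite{CKMU14}. With the improvement $m(2)\le 9$ of~\cite{KP15}, the
bounds became $O(k^{5.09})$ for octants and for covers by homothetic triangles,
and $O(k^{4.09})$ for coloring points with respect to homothetic triangles.

For coloring \emph{points} with respect to bottomless rectangles, Asinowski et
al.~\cite{Asi13} showed that $3k-2$ points suffice. Their algorithm is
semi-online: it sweeps the plane and never changes a color. For coloring the
\emph{rectangles}, Keszegh~\cite{Kes12} proved $m_\sqcap(2)=3$. Cardinal et
al.~\cite{CKMPUV23} proved $m_\sqcap(k)\ge 2k-1$ and gave linear upper bounds
for restricted families, such as rectangles of unit width. Semi-online
algorithms are known to fail for this problem in the natural sweep
orders~\cite{CKMU14,CKMPUV23}.

\subsection{Our Contribution}

We prove the following results.
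\begin{itemize}\itemsep0pt
\item $m(k)=O(k\log^{4.46}k)$ (Theorem~\ref{thm:octants}). The same bound follows
for both problems on homothetic triangles (Corollary~\ref{cor:triangles}).
\item $m_\sqcap(k)\le2k-1$ (Theorem~\ref{thm:bottomless}). With the lower bound
of~\cite{CKMPUV23}, this gives $m_\sqcap(k)=2k-1$.
\item A linear bound for coloring horizontal segments with respect to the
bottomless rectangles that meet them (Theorem~\ref{thm:segments}). This problem
contains both problems on bottomless rectangles.
\end{itemize}
For general octants we remain a polylogarithmic factor short of a linear bound.
Whether $m(k)=O(k)$ is still open.

Our method loosely resembles the maze technique of Anagnostopoulos, Grandoni, Leonardi
and Wiese~\cite{AGLW}. They give up a few tasks of an unsplittable flow solution
in return for two properties. First, the solution becomes thin, meaning that
few of its tasks cross any passage of a maze. Second, the capacity of the
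abandoned tasks pays for earlier choices, which their dynamic program can then
forget. We use neither their lemmas nor their dynamic program, but our proof has
analogues of both properties.

We first sweep the octants by increasing $z$-coordinate and supply missing
colors. A point may be colored only if it has \emph{escorts}: a group of points
to its northwest and a group to its southeast, in the $xy$-projection. The sweep
forgets all colored points outside the current octant. The escorts pay for
this, because they guarantee that no octant fills up with colored points before
its turn. Choosing a point in the middle of others is also the idea behind the
algorithm of~\cite{Asi13}.

If no point has escorts, then a large part of the octant is thin, that is, close
to a union of two chains in the $xy$-projection. We serve such octants in a
second sweep, by decreasing $z$-coordinate. This sweep \emph{removes} colors that
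the octants already visited do not need. By thinness few colored points
survive, so there is room for the missing colors. The pruning resembles the
reverse deletion step of covering algorithms on a line~\cite{BBFNS01,CGK10}. It
is also what takes our algorithm outside the semi-online model. For bottomless
rectangles, the second sweep alone gives the optimal bound.

Together, the two sweeps split an $m$-fold cover into $\Omega(\sqrt m)$ covers,
each of which is $\Omega(\sqrt m)$-fold. We then recurse on the color classes, as
in~\cite{CKMU13,CKMU14}. Each level still loses a constant factor, but there are
now only about $\log_2\log_2k$ levels.

\section{Overview of the Algorithm}\label{sec:overview}

Fix a finite set $P\subset\R^3$, and write $x(p),y(p),z(p)$ for the coordinates of
a point $p$. We may assume that no two points of $P$ agree in any coordinate
(see the appendix). Fix positive integers $s$ and $q$, and set
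\[
w:=4s,\qquad m:=22sq+16s^2 .
\]

A \emph{range} is a set of the form $P\cap O(a)$ that has exactly $m$ points. An
octant with at least $m$ points of $P$ contains a range, because we can lower its
apex until $m$ points remain. The \emph{apex} $(x_I,y_I,z_I)$ of a range $I$ is
the coordinatewise maximum of its points. Thus $I=P\cap O(x_I,y_I,z_I)$, and
there are at most $|P|^3$ ranges. We list them as $I_1,\dots,I_N$ so that
$z_{I_1}\le\dots\le z_{I_N}$.

We work with partial colorings of $P$ by $s$ colors. A range is \emph{served} if
it contains at least $q$ points of each color. Our aim is to serve all ranges.

A point $g$ is \emph{northwest} of $h$ if $x(g)<x(h)$ and $y(g)>y(h)$. In that
case $h$ is \emph{southeast} of $g$. A point $g$ is \emph{southwest} of $h$ if
$x(g)<x(h)$ and $y(g)<y(h)$. These relations ignore the $z$-coordinate.

\begin{defn}[Thinness]
A set $T\subseteq P$ is \emph{thin} if every $h\in T$ has fewer than $w$ points
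of $T$ to its northwest or fewer than $w$ points of $T$ to its southeast.
\end{defn}

We use thinness only through the following bound.

\begin{lem}\label{lem:thin}
Let $T$ be thin and let $S\subseteq T$. If every point of $S$ has fewer than $q$
points of $S$ to its southwest, then $|S|\le2(q+w)$.
\end{lem}
\begin{proof}
Let $S_1$ be the set of points of $S$ that have fewer than $w$ points of $T$ to
their northwest. Suppose that $S_1\neq\emptyset$, and let $h\in S_1$ have the
largest $x$-coordinate. Every other point of $S_1$ is southwest or northwest of
$h$. Hence $|S_1|\le1+(q-1)+(w-1)<q+w$.

Every point of $S\setminus S_1$ has fewer than $w$ points of $T$ to its southeast.
The same argument with the largest $y$-coordinate gives $|S\setminus S_1|<q+w$.
\end{proof}

The first sweep produces the following object.

\begin{defn}[Scaffold]
A \emph{scaffold} consists of sets
$K_1\subseteq\dots\subseteq K_N\subseteq P$ and a coloring of $K_N$ by $s$ colors
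such that, for every $i$, at least one of the following holds.
\begin{itemize}\itemsep0pt
\item[(A)] The set $I_i\cap K_i$ has at least $q$ points of each color.
\item[(B)] A thin set $T_i\subseteq I_i\setminus K_i$ with $|T_i|\ge2s(q+w)$ is given.
\end{itemize}
\end{defn}

We prove the next two lemmas in Sections~\ref{sec:forward}
and~\ref{sec:backward}.

\begin{lem}\label{lem:forward}
A scaffold exists and can be computed in polynomial time.
\end{lem}

\begin{lem}\label{lem:backward}
Given a scaffold, one can compute in polynomial time a partial coloring of $P$ by
$s$ colors that serves every range.
\end{lem}

Our main theorem follows from them.

\begin{thm}\label{thm:octants}
For every $k\ge2$,
\[
m(k)\le 2420\,k\,(\log_2k)^{\log_222}=O(k\log^{4.46}k).
\]
A coloring that achieves this bound can be computed in polynomial time.
\end{thm}
\begin{proof}
We first show that for all positive integers $s$ and $r$,
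\begin{equation}\label{eq:rec}
m(sr)\le22\,s\,m(r)+16s^2 .
\end{equation}
Apply Lemmas~\ref{lem:forward} and~\ref{lem:backward} with $q=m(r)$. They give $s$
disjoint subsets of $P$, each of which has at least $m(r)$ points in every octant
that contains at least $22sq+16s^2$ points of $P$. Color each subset with its own
$r$ colors, according to the definition of $m(r)$. Color the remaining points
arbitrarily. This proves~\eqref{eq:rec}.

Since $m(1)=1$, inequality~\eqref{eq:rec} gives $m(2)\le108$. Let $r_j:=2^{2^j}$
and $\rho_j:=m(r_j)/r_j$, so that $\rho_0\le54$. Taking $s=r=r_j$
in~\eqref{eq:rec} gives $\rho_{j+1}\le22\rho_j+16$. By induction,
$\rho_j+1\le55\cdot22^j$.

Now let $k>2$. Choose $j$ with $r_j<k\le r_j^2$ and set $s:=\lceil k/r_j\rceil$.
Then $s\le r_j$ and $k\le sr_j\le2k$. The function $m(\cdot)$ is nondecreasing,
because colors can be merged. Therefore
\[
m(k)\le m(sr_j)\le sr_j(22\rho_j+16)\le2k\cdot22\cdot55\cdot22^j .
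\]
Since $2^j<\log_2k$, we have $22^j\le(\log_2k)^{\log_222}$, and the bound follows.

The algorithm runs the same recursion, with the proved upper bounds in place of
$m(r)$. The recursion has $O(\log\log k)$ levels, and the instances on each level
are disjoint subsets of $P$. So it takes polynomial time.
\end{proof}

The standard reductions in the appendix give the following consequences.

\begin{cor}\label{cor:triangles}
Fix a triangle $\Delta$. There is a function $M(k)=O(k\log^{4.46}k)$ with the
following properties.
\begin{enumerate}\itemsep0pt
\item Every $M(k)$-fold cover of a subset of $\R^3$ by finitely many octants splits
into $k$ covers.
\item Every $M(k)$-fold cover of a subset of $\R^2$ by finitely many positive
homothets of $\Delta$ splits into $k$ covers.
\item Every finite subset of $\R^2$ has a $k$-coloring in which each positive
homothet of $\Delta$ with at least $M(k)$ of its points contains all colors.
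\end{enumerate}
\end{cor}

\section{A Scaffold of Thin Sets}\label{sec:forward}

In this section we prove Lemma~\ref{lem:forward}. Initially no point is colored.
A point $h$ that gets a color keeps it throughout this section. At that moment
$h$ also gets an \emph{owner}, which is a range, and two sets of \emph{escorts}
$L(h)$ and $R(h)$, each with $w$ points. An escort may itself be colored later.

For $i=1,\dots,N$, we repeat the following steps as long as $I_i$ is not served.
\begin{enumerate}\itemsep0pt
\item Choose a color $c$ that has fewer than $q$ points in $I_i$.
\item Let $F$ be the set of uncolored points of $I_i$ that do not belong to
$L(g)\cup R(g)$ for any point $g\in I_i$ of color $c$.
\item If $F$ is thin, set $T_i:=F$ and stop working on $I_i$.
\item Otherwise, some $h\in F$ has $w$ points of $F$ to its northwest and $w$
points of $F$ to its southeast. Let $L(h)$ and $R(h)$ be such sets of $w$ points,
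respectively. Give $h$ the color $c$ and the owner $I_i$.
\end{enumerate}
Let $K_i$ be the set of points that are colored when the work on $I_i$ ends.

Step~2 looks only at colored points inside $I_i$. A point can therefore escort
many points of the same color. The next lemma shows that this does not happen
among the points that a single range has to account for.

\begin{lem}\label{lem:sparse}
For every $i$ and every color $c$, the set $I_i\cap K_i$ has at most $q+2m/w$
points of color $c$.
\end{lem}
\begin{proof}
Write $I:=I_i$. Let $h\in I\cap K_i$ have color $c$ and owner $W$. Then
$z_W\le z_I$. It is impossible that both $x_W<x_I$ and $y_W<y_I$: in that case
$W$ would be a proper subset of $I$, although both have $m$ points. We divide the
points $h$ into three groups according to the remaining cases.

\smallskip\noindent
\textbf{a) $x_W\ge x_I$ and $y_W\ge y_I$.}
Let $h$ be the point of this group that was colored last, and let $W$ be its
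owner. Every point $g$ of the group satisfies $x(g)\le x_I\le x_W$ and
$y(g)\le y_I\le y_W$. It also satisfies $z(g)\le z_W$, because its owner is $W$ or
precedes $W$. So the whole group lies in $W$. Just before $h$ was colored, $W$ had
fewer than $q$ points of color $c$. Hence the group has at most $q$ points.

\smallskip\noindent
\textbf{b) $x_W\ge x_I$ and $y_W<y_I$.}
Every escort $u\in L(h)$ lies in $W$ and is northwest of $h$. Thus
\[
x(u)<x(h)\le x_I,\qquad y(u)\le y_W<y_I,\qquad z(u)\le z_W\le z_I,
\]
and so $L(h)\subseteq I$.

We claim that the sets $L(h)$ in this group are pairwise disjoint. Suppose that
$u\in L(g)\cap L(h)$, where $g$ and $h$ are in the group and $g$ was colored
before $h$. Let $W$ be the owner of $h$. Since $u$ is northwest of $g$ and lies in
$W$, we have $y(g)<y(u)\le y_W$. Moreover $x(g)\le x_I\le x_W$, and $z(g)\le z_W$
as in case~(a). Hence $g\in W$. But then Step~2 excluded $u$ from $F$ when $h$ was
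chosen, which contradicts $u\in L(h)$. It follows that the group has at most
$|I|/w=m/w$ points.

\smallskip\noindent
\textbf{c) $x_W<x_I$ and $y_W\ge y_I$.}
Exchange $x$ with $y$ and $L$ with $R$ in case~(b). This group also has at most
$m/w$ points.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forward}]
Each iteration colors a new point or ends the work on a range, so the procedure
takes polynomial time. If the work on $I_i$ ends because $I_i$ is served, then (A)
holds.

Otherwise it ends in Step~3, with a thin set $T_i\subseteq I_i\setminus K_i$. By
Lemma~\ref{lem:sparse} and $w=4s$,
\[
|I_i\cap K_i|\le s(q+2m/w)=sq+m/2 .
\]
Fewer than $q$ points of $I_i$ have the color $c$ chosen in Step~1, so Step~2
excludes at most $2wq=8sq$ further points. Therefore
\[
|T_i|\ge m/2-9sq=2sq+8s^2=2s(q+w),
\]
and (B) holds.
\end{proof}

\section{The Backward Sweep}\label{sec:backward}

The set $T_i$ was uncolored when the first sweep left $I_i$, but later ranges may
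have colored all of it. We now show that enough of these colors can be taken
back.

\begin{proof}[Proof of Lemma~\ref{lem:backward}]
We start from the coloring of the scaffold and perform steps $i=N,N-1,\dots,1$.
Before step $i$ the following invariants hold.
\begin{itemize}\itemsep0pt
\item[(I1)] Every range $I_j$ with $j>i$ is served.
\item[(I2)] Every point of $K_i$ has the color that it has in the scaffold.
\end{itemize}
Both are true before step $N$. If (A) holds for $i$, then $I_i$ is served by (I2),
and step $i$ does nothing. Otherwise (B) holds, and step $i$ has two parts.

\smallskip\noindent
\textbf{Pruning.}
As long as some colored point of $T_i$ can be uncolored without violating (I1), we
uncolor it. Afterwards, fix a color $c$ and let $S$ be the set of points of color
$c$ in $T_i$. We claim that $|S|\le2(q+w)$.

Let $h\in S$. Since $h$ could not be uncolored, it lies in a range $I_j$ with
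$j>i$ that has exactly $q$ points of color $c$. Every $g\in T_i$ satisfies
$z(g)\le z_{I_i}\le z_{I_j}$. Hence every point of $S$ that is southwest of $h$ also
lies in $I_j$, and there are fewer than $q$ such points. The claim follows from
Lemma~\ref{lem:thin}.

\smallskip\noindent
\textbf{Refilling.}
As long as some color has fewer than $q$ points in $T_i$, we give that color to an
uncolored point of $T_i$. Throughout this process each color has at most $2(q+w)$
points in $T_i$, and a color that is still lacking has strictly fewer. Since
$|T_i|\ge2s(q+w)$, an uncolored point is always available.

\smallskip
After step $i$ the range $I_i$ is served, and so are all ranges $I_j$ with $j>i$.
Only points of $T_i$ have changed, and $T_i$ is disjoint from $K_i$, which
contains all earlier sets $K_j$. So both invariants hold before the next step.
After step $1$ every range is served. Each step changes each point at most
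twice, so the running time is polynomial.
\end{proof}

\section{Linear Bounds for Bottomless Rectangles}\label{sec:linear}

For covers by bottomless rectangles no scaffold is needed. With the right sweep
direction, pruning leaves at most two rectangles of each color at the current
point.

\begin{thm}\label{thm:bottomless}
Every finite family of bottomless rectangles can be $k$-colored in polynomial
time so that each point covered by at least $2k-1$ rectangles is covered by all
$k$ colors.
\end{thm}
\begin{proof}
Points that lie in the same rectangles impose the same requirement. So it
suffices to consider polynomially many representative points, each covered at
least $2k-1$ times. We start with no colored rectangle and visit these points by
nondecreasing $y$-coordinate. We maintain that each visited point is covered by
all colors.

Let $p$ be the next point. For each color, consider the rectangles of that color
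that contain $p$. Keep one whose left side is leftmost and one whose right side
is rightmost, and uncolor the others. This harms no visited point $p'$. Indeed,
if $p'$ lies in a rectangle that lost its color, then $x(p')$ lies in the
$x$-interval of one of the kept rectangles of that color. The top side of this
kept rectangle has height at least $y(p)\ge y(p')$, so it contains $p'$.

Now each color appears at most twice at $p$. If a color is missing at $p$, then at
most $2(k-1)$ of the rectangles containing $p$ are colored. We give the missing
color to an uncolored one, and repeat until no color is missing. At the end of
the sweep we color the remaining rectangles arbitrarily.
\end{proof}

Cardinal et al.~\cite{CKMPUV23} proved that $m_\sqcap(k)\ge2k-1$. Hence the bound
is exact.

\begin{cor}
$m_\sqcap(k)=2k-1$.
\end{cor}

Finally, we color horizontal segments with respect to the bottomless rectangles
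that meet them. Segments of length zero give the problem of~\cite{Asi13}.
Rectangles of width zero give, after a reflection, the problem of
Theorem~\ref{thm:bottomless}. Here the first sweep can follow the hierarchical
decomposition of~\cite[Section~3]{AGLW}, which halves a group of segments whenever
it becomes too large.

\begin{thm}\label{thm:segments}
Every finite family of horizontal segments can be $k$-colored in polynomial time
so that each bottomless rectangle meeting at least $19k-16$ segments meets all
$k$ colors.
\end{thm}
\begin{proof}
We may assume that the heights of the segments are distinct, and that the
$x$-coordinates of their endpoints are distinct (see the appendix). Set
$u:=3k-2$ and $t:=4k-3$. We identify a segment with its projection to the
$x$-axis, and call it \emph{present} at time $y$ if its height is at most $y$.

\smallskip\noindent
\textbf{Forward sweep.}
As time increases, we maintain a subdivision of the $x$-axis into closed
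intervals, called cells. Initially there is one cell. When a cell contains $2t$
left endpoints of present segments, we split it into two cells with $t$ left
endpoints each. The splitting point is chosen to be no endpoint of any segment.

A new cell $C$ is \emph{full} if at least $k$ present segments lie in its
interior. For a full cell $C$, as long as some color appears on no present
segment meeting $C$, we give that color to an uncolored present segment in the
interior of $C$. We call this segment \emph{locked}, with owner $C$.

Two locked segments of the same color cannot both meet the owner of the one that
was locked later. Also, if the interiors of two cells intersect, then the later
cell is contained in the earlier one. These facts have two consequences.
\begin{itemize}\itemsep0pt
\item While we work on $C$, its interior contains at most one locked segment of
each color, since the owners of such segments contain $C$. So if a color is
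missing, an uncolored segment is available.
\item Every $a\in\R$ lies in at most one locked segment of each color.
\end{itemize}

\noindent
\textbf{Backward sweep.}
Call $(a,y)$ \emph{deep} if at least $u$ segments present at time $y$ contain $a$.
We visit representative deep pairs by nonincreasing $y$. At $(a,y)$, consider for
each color its present segments that contain $a$. Keep one reaching furthest
left, one reaching furthest right, and the locked one if there is one. Uncolor
the others. The kept segments are present at the times of all visited pairs, so
no visited pair loses a color. Each color now appears at most three times at
$(a,y)$. Since $u>3(k-1)$, we can add all missing colors.

At the end every deep pair sees all colors, and no locked segment has changed.
We color the remaining segments arbitrarily.

\smallskip\noindent
\textbf{Correctness.}
Every cell $C$ created by a split meets segments of all colors that are present at
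its creation time. For a full cell, the locked segments ensure this. If $C$ is
not full, then at least $t-(k-1)=u$ of the $t$ segments that start in $C$ contain
the right end of $C$. This gives a deep pair.

Now let $[a,b]\times(-\infty,y]$ meet at least $19k-16=(u-1)+(4t-1)$ segments. If
$(a,y)$ is deep, we are done. Otherwise at least $4t-1$ present segments start in
$(a,b]$. At time $y$ each cell contains at most $2t-1$ left endpoints, so these
segments start in at least three cells. The middle one of three such cells is
contained in $[a,b]$, and it was created by a split at time at most $y$. Hence the
rectangle meets all colors.
\end{proof}

\appendix

\section{Standard Reductions}

The reductions below are well known, see for example~\cite{KP12,CKMU14}.

\paragraph{General position.}
For each axis, sort $P$ by that coordinate, break ties arbitrarily, and replace
the coordinate by the rank. A set cut out by an upper bound on the old coordinate
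is an initial part of the sorted order. So every set $P\cap O(a)$ is still cut out
by an octant after the replacement. The argument also applies when $P$ has
repeated points.

For Theorem~\ref{thm:segments}, fix one rectangle for each of the finitely many
subfamilies that a rectangle can meet. Lengthen each segment at both ends and
lower it, by sufficiently small generic amounts. Each fixed rectangle then meets
the same segments as before.

\begin{proof}[Proof of Corollary~\ref{cor:triangles}]
Take $M(k):=m(k)$. We have $p\in O(a)$ if and only if $-a\in O(-p)$. Given a
finite family of octants, color their negated apexes according to the definition
of $m(k)$. Every point covered at least $m(k)$ times is then covered by all colors.
This proves the first statement.

The plane $x+y+z=0$ meets each octant whose apex has positive coordinate sum in a
triangle. These triangles are exactly the positive homothets, within that plane,
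of one equilateral triangle. An affine map takes this triangle to $\Delta$. So the
second statement follows from the first, and the third follows from the
definition of $m(k)$. Theorem~\ref{thm:octants} bounds $M(k)$.
\end{proof}

\end{document}
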